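\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\Per{\mathrm{Per}}
\def\Res{\mathrm{Res}}
\def\cR{\mathcal{R}}

\title{Counting the isoperiodic leaves\\ of real-normalized differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Real-normalized differentials are the meromorphic differentials with real periods. Krichever, Lando and Skripchenko proved that those of genus~$g$ with one double pole and a given period group of rank~$2g$ form at least $|\GL(2g,\Z)/\Sp(2g,\Z)|$ leaves, and exactly two leaves if $g=1$. We deduce this theorem from one formula on an elliptic curve and a connected sum, with no combinatorics. The same two tools lead to a short proof of the known fact that the bound is attained in every genus.
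\end{abstract}

\section{Introduction}

Differentials with real periods came to the geometry of moduli spaces from spectral theory and the Whitham theory of integrable systems, see~\cite{GK}. We deal with the simplest space they form.

\begin{definition}
For $g\ge1$, the space $\cR_g$ consists of the isomorphism classes of pairs $(C,\phi)$, where $C$ is a compact Riemann surface of genus~$g$ and $\phi$ is a meromorphic differential on~$C$ that has exactly one pole, of order~$2$, and is \emph{real-normalized}, that is, has real periods.
\end{definition}

The residue at the only pole vanishes, so integration defines a homomorphism $\Per_\phi\colon H_1(C,\Z)\to\R$. Let $L_\phi$ be its image. One calls $\phi$ \emph{totally incommensurable} if $L_\phi$ has rank~$2g$, or, equivalently, if $\Per_\phi$ is injective. For a subgroup $L\subset\R$, put
$$A_L=\{(C,\phi)\in\cR_g:\ L_\phi=L\}.$$

The space $\cR_g$ has its usual topology, that of a subset of a vector bundle over the moduli space of pointed curves. A path in $\cR_g$ is a continuous family $(C_t,\phi_t)$. In such a family the groups $H_1(C_t,\Z)$ are identified, together with their intersection forms, and the integral of $\phi_t$ over a fixed class is continuous in~$t$. The components of $A_L$, or \emph{leaves}, are its path components, as in the proofs of~\cite{KLS} and in~\cite{N}. The remark in Sec.~\ref{sec:main} explains why the word has to be read in this way.

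Our purpose is to give a short proof of the main theorem of Krichever, Lando and Skripchenko \cite[Theorem~9]{KLS}, which estimates the number of leaves in $A_L$ when $L$ has rank~$2g$. The point is that \emph{every} elliptic curve carries exactly one differential with a double pole at the origin and given real periods, not both zero. Thus a leaf in genus one is parametrized by the upper half-plane, and a connected sum of elliptic curves realizes any prescribed symplectic basis of periods in higher genus.

Earlier work is reviewed in Sec.~\ref{sec:hist}. The two constructions occupy Sec.~\ref{sec:model}, and the theorem is stated and derived from them in Sec.~\ref{sec:main}; these two sections are the entire proof. Sec.~\ref{sec:sharp} is a supplement, in which we show that the estimate is an equality.

\section{Isoperiodic loci: historical notes}\label{sec:hist}

For holomorphic differentials, McMullen~\cite{M} described the isoperiodic loci as slices of the Schottky locus, which is especially effective in low genus. Their connectedness in arbitrary genus was studied by Calsamiglia, Deroin and Francaviglia~\cite{CDF}, and for differentials with two simple poles by Calsamiglia and Deroin~\cite{CD}.

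The argument of~\cite{KLS} encodes a generic point of $\cR_g$ by a diagram of cuts in the plane. A case analysis of second Vassiliev moves brings the diagram to a normal form, called a caravan. Leaves are then distinguished by the intersection form, and the upper bound for $g=1$ is obtained by realizing $\Sp(2,\Z)$ by further moves. Nenasheva~\cite{N} wrote these moves out and realized generators of $\Sp(2g,\Z)$ for all~$g$, with separate cases according to the signs of the periods. She thereby proved that the intersection form is the only invariant of a leaf, and that this is so already within the stratum of differentials with simple zeroes.

We keep the invariant of~\cite{KLS} and replace the rest of the proof. The tools we use have their own history. Faraco, Tahar and Zhang~\cite{FTZ} proved connectedness in genus one for all nonzero complex period homomorphisms, treating four types of leaves through their chamber decompositions. They also record the expression of the differentials through the function~$\wp$, and identify the completed leaf with the Teichm\"uller space when the periods form a lattice in~$\C$. Proposition~\ref{torus} is the corresponding identification for real periods. Gluing of handles is the standard way to prescribe periods, see~\cite{K,CFG}. The version used here is essentially B\"odigheimer's product on moduli spaces of surfaces with a dipole~\cite{B}.

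In Sec.~\ref{sec:sharp}, the cut diagrams are those of \cite{B,KLS}, and the reduction to genus two by generators of $\Sp(2g,\Z)$ is that of~\cite{N}. Proposition~\ref{split} takes the place of the reduction to caravans. Proposition~\ref{two}, whose proof is in the spirit of~\cite{M}, takes the place of the explicit moves.

\section{A model for differentials with given periods}\label{sec:model}

For $\Im\tau>0$, let $E_\tau=\C/(\Z+\tau\Z)$, with coordinate~$w$ and Weierstrass function~$\wp$. Denote by $\eta_1,\eta_2$ the integrals of $-\wp(w)\,dw$ over the cycles $1$ and~$\tau$. They satisfy the Legendre relation $\tau\eta_1-\eta_2=2\pi i$, see \cite[Ch.~7]{A}.

\begin{proposition}\label{torus}
Let $(a,b)\in\R^2\setminus\{0\}$. For each $\tau$ there is exactly one differential on $E_\tau$ that has a pole of order~$2$ at~$0$, no other poles, and periods $a,b$ over the cycles $1,\tau$. It is
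$$\phi^{a,b}_\tau=\Bigl(a+\frac{b-a\tau}{2\pi i}\,\bigl(\wp(w)+\eta_1\bigr)\Bigr)dw .$$
In particular, it depends continuously on~$\tau$.
\end{proposition}

\begin{proof}
A differential with at most a double pole at~$0$ and no other poles has the form $(u+v\wp)\,dw$. Its periods are $u-v\eta_1$ and $u\tau-v\eta_2$. By the Legendre relation, they equal $a$ and $b$ if and only if $2\pi i\,v=b-a\tau$ and $u=a+v\eta_1$. Since $a,b$ are real and $\tau$ is not, we have $v\ne0$, so the pole is present.
\end{proof}

Now let $(C,\phi)\in\cR_g$, with pole~$p$. Near $p$, a primitive $z$ of $\phi$ is single-valued and has a simple pole, so it is a chart with values in the Riemann sphere. Choose $r$ so large that the image of this chart contains $\{|z|\ge r\}\cup\{\infty\}$. We call the complement in~$C$ of the disc $\{|z|>r\}\cup\{p\}$ a \emph{core} of radius~$r$. In other words, $(C\setminus\{p\},\phi)$ is the plane $(\C,dz)$ in which the disc $|z|\le r$ has been replaced by the core. Several discs can be replaced at once.

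\begin{definition}
Let $(C_j,\phi_j)\in\cR_{g_j}$, $j=1,\dots,n$, have cores of radii~$r_j$. Choose disjoint closed discs of these radii in $(\C,dz)$, replace each disc by the corresponding core, gluing by a translation, and add the point~$\infty$. The result is a \emph{sum} $\phi_1\#\cdots\#\phi_n$.
\end{definition}

Translations preserve $dz$, so the sum is a Riemann surface with a differential whose only pole is the double pole of $dz$ at~$\infty$. As an oriented surface, it is the connected sum of the~$C_j$. Hence
\begin{equation}\label{eq:sum}
H_1=H_1(C_1,\Z)\oplus\dots\oplus H_1(C_n,\Z),\qquad
\Per|_{H_1(C_j,\Z)}=\Per_{\phi_j},
\end{equation}
and the intersection form is the orthogonal sum of those of the~$C_j$. In particular, the sum belongs to $\cR_{g_1+\dots+g_n}$.

\section{Leaves of the absolute period foliation}\label{sec:main}

Let $L\subset\R$ be a free abelian group of rank~$2g$. A \emph{polarization} of $L$ is a unimodular skew-symmetric form $L\times L\to\Z$. Every polarization has a symplectic basis $a_1,b_1,\dots,a_g,b_g$. Therefore $\GL(L)$ acts transitively on the set $P(L)$ of polarizations, and $P(L)$ is in bijection with the set of cosets $\GL(2g,\Z)/\Sp(2g,\Z)$.

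\begin{theorem}[{\cite[Theorem~9]{KLS}}]\label{main}
Let $L$ be the period group of a totally incommensurable differential in~$\cR_g$. Then the set of components of $A_L$ maps onto $\GL(2g,\Z)/\Sp(2g,\Z)$. There are exactly two components if $g=1$, and infinitely many if $g>1$.
\end{theorem}

\begin{proof}
For $(C,\phi)\in A_L$, the isomorphism $\Per_\phi\colon H_1(C,\Z)\to L$ carries the intersection form to a polarization of~$L$. This defines a map
$$\pi\colon A_L\to P(L).$$

\textbf{Step 1.} \emph{The map $\pi$ is constant on each leaf.} Along a path in $A_L$, the period over a fixed class is a continuous function with values in the countable set~$L$, hence a constant. The intersection form is constant as well.

\textbf{Step 2.} \emph{The map $\pi$ is onto.} Given a polarization, take a symplectic basis $a_1,b_1,\dots,a_g,b_g$ for it, and any~$\tau$. By~\eqref{eq:sum}, the differential
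\begin{equation}\label{eq:model}
\phi_\tau^{a_1,b_1}\#\cdots\#\phi_\tau^{a_g,b_g}
\end{equation}
has the periods $a_1,b_1,\dots,a_g,b_g$ over a symplectic basis of cycles. So it lies in $A_L$ and induces the given polarization.

This proves the first assertion. For $g>1$ the set $P(L)$ is infinite: if $e_1,f_1,\dots,e_g,f_g$ is a basis of the dual group, then
$$e_1\wedge(f_1+ne_2)+e_2\wedge f_2+\dots+e_g\wedge f_g,\qquad n\in\Z,$$
are distinct polarizations.

\textbf{Step 3.} \emph{For $g=1$, each fiber of $\pi$ is one leaf.} Fix a polarization and a symplectic basis $a,b$. If $(C,\phi)$ lies in the fiber, then the cycles with periods $a,b$ have intersection number~$1$. Hence $C$ can be identified with some $E_\tau$ so that these cycles become $1,\tau$ and the pole becomes~$0$. By Proposition~\ref{torus}, $\phi=\phi^{a,b}_\tau$. Thus the fiber is the image of the upper half-plane under the continuous map $\tau\mapsto\phi_\tau^{a,b}$, and is path connected. A group of rank~$2$ has exactly two polarizations, which differ in sign, so there are exactly two leaves.
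\end{proof}

\begin{remark}
One cannot replace path components by connected components in the topology induced from~$\cR_g$. Indeed, $\cR_1$ is the image of $\{\Im\tau>0\}\times(\R^2\setminus\{0\})$, and the leaf of Step~3 is the image of $\{\Im\tau>0\}\times\SL(2,\Z)(a,b)$. The $\SL(2,\Z)$-orbit of a vector with irrational slope is well known to be dense in~$\R^2$. So each of the two leaves is dense, and their union is a connected subset of~$\cR_1$.
\end{remark}

\section{Sharpness of the estimate: reduction to genus two}\label{sec:sharp}

In this section we show that each fiber of $\pi$ is one leaf in every genus. All differentials in $\cR_g$ considered below are totally incommensurable. We write $\phi\sim\psi$ if $\phi$ and $\psi$ lie in one leaf, that is, are joined by a path along which all periods are constant.

\begin{proposition}\label{sumleaf}
The leaf of $\phi_1\#\cdots\#\phi_n$ depends only on the leaves of the summands. It does not depend on their order or grouping.
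\end{proposition}

\begin{proof}
By~\eqref{eq:sum}, the leaf does not change when the centers of the discs move, provided the discs stay disjoint. Any two admissible positions are joined by such a motion: join them in the connected space of $n$-tuples of distinct points, dilate this path by a large factor, and join its ends to the given positions by dilations. In particular, the order is irrelevant.

When the centers are far apart, enlarging a core does not change the sum, and adding a constant to a primitive amounts to moving a center. A group of discs can be moved into a larger disc disjoint from the others, which then becomes a core of their sum. Finally, if a summand moves along a path in its leaf, then its primitive can be chosen continuously and, by compactness, its radius can be kept fixed. The sum then moves continuously, with constant periods.
\end{proof}

\begin{proposition}\label{split}
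For $g\ge2$ and $\phi\in\cR_g$, there are $\phi'\in\cR_1$ and $\phi''\in\cR_{g-1}$ such that $\phi\sim\phi'\#\phi''$.
\end{proposition}

\begin{proof}
We present $\phi$ by cuts in the plane, and lift two interlacing pairs of cuts far above the others.

\textbf{Step 1.} \emph{The cuts.} Near a zero, a primitive of $\phi$ is a branched covering of a small disc. Splitting the branch point into simple ones and moving these inside the disc changes nothing outside the covering, and so preserves the periods. Since $L_\phi$ is countable, we may therefore assume that $\phi$ has $2g$ simple zeroes and that no integral between two distinct zeroes is purely imaginary.

The function $y=\Im\int\phi$ is single-valued and harmonic on $C\setminus\{p\}$; let it equal $\Im z$ near~$p$. By the maximum principle, $|y|\le r$ on a core of radius~$r$, so the sets $\{y>r\}$ and $\{y<-r\}$ are half-planes. Consider the vertical trajectories, along which $\phi=i\,dy$, oriented so that $y$ increases. Two of them enter each zero and two leave it, and none goes from a zero to a zero. Every trajectory either ends at a zero or reaches the half-plane $\{y>r\}$.

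Continue $z$ from this half-plane downward along the trajectories. The continuation stops on exactly $4g$ vertical lines, two for each zero. It identifies the complement of the pole, the zeroes and the trajectories entering the zeroes with the plane cut along $4g$ downward rays. The two rays belonging to a zero, called partners, have their tips at the same height. The local picture at a simple zero shows that $C\setminus\{p\}$ is recovered by gluing the left bank of each ray to the right bank of its partner by a horizontal translation.

The heights of the $2g$ pairs can now be changed at will without leaving the leaf. Indeed, outside a large rectangle the glued surface does not change, so it still has a single double pole. Each period is a sum of jumps of $z$ across the cuts, and these jumps do not depend on the heights.

\textbf{Step 2.} \emph{Two interlacing pairs.} Take partners at the least distance from each other. Some ray lies between them, since otherwise the half-plane $\{y<-r\}$ would contain a closed horizontal trajectory. By minimality, the partner of that ray does not lie between them. We obtain four rays with abscissas $x_1<x_2<x_3<x_4$, paired as $(x_1,x_3)$ and $(x_2,x_4)$.

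Move these two pairs to height~$1$ and all the others to height~$-1$, and denote the resulting surface again by $(C,\phi)$. The points $x_j$ divide the real axis into intervals $I_0,\dots,I_4$, which are glued in the order $I_0,I_3,I_2,I_1,I_4$. Hence $\ell=\{y=0\}$ is a single line. A primitive of $\phi$ along $\ell$ identifies it with~$\R$. Since the finite intervals are merely permuted, this primitive can be taken equal to $z$ on both $I_0$ and~$I_4$.

\textbf{Step 3.} \emph{The summands.} Cut $C\setminus\{p\}$ along $\ell$ into the two connected parts $\{y\ge0\}$ and $\{y\le0\}$. Using the identification $\ell=\R$, attach a lower half-plane to the first part and an upper half-plane to the second. For large $R$, each of the two resulting surfaces is the union of a compact set and a copy of $(\{|z|\ge R\},dz)$, and $y$ is single-valued on it. So we have obtained real-normalized differentials $\phi',\phi''$, each with a single double pole and a core of radius~$R$. They have $2$ and $2g-2$ zeroes, so their genera are $1$ and $g-1$.

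Finally, raise the two chosen pairs by a further~$3R$. This inserts a horizontal strip of height $3R$ along~$\ell$. The surface becomes the plane in which the discs of radius $R$ centered at $3iR$ and at $0$ are replaced by the cores of $\phi'$ and~$\phi''$. This is $\phi'\#\phi''$.
\end{proof}

\begin{proposition}\label{two}
For $g=2$, each fiber of $\pi$ is one leaf.
\end{proposition}

\begin{proof}
Let $C$ have genus~$2$, and let $0\ne\chi\in H^1(C,\R)$. We first find all real-normalized differentials on $C$ with a single double pole and class~$\chi$. Orthogonality below refers to the cup product on $H^1(C,\C)$.

Let $W_p$ be the space of differentials with at most a double pole at $p$ and no other poles, and let $\omega_p\ne0$ be the holomorphic differential vanishing at~$p$, unique up to a factor. By Riemann--Roch, $\dim W_p=3$. The map $W_p\to H^1(C,\C)$ is injective, because $C$ has no function of degree one. By the reciprocity law \cite[Ch.~2, \S2]{GH}, the cup product of $\theta\in W_p$ with $\omega_p$ equals $\pm2\pi i\,\Res_p\bigl(\omega_p\int\theta\bigr)=0$. Comparing dimensions, we get $W_p\cong\omega_p^\perp$.

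A nonzero real class is not orthogonal to all holomorphic differentials, since these and their conjugates span $H^1(C,\C)$. So, up to a factor, there is exactly one holomorphic differential $\omega\ne0$ orthogonal to~$\chi$. We conclude that \emph{$\chi$ is represented in $W_p$ if and only if $p$ is a zero of~$\omega$}. The representative is unique. It does have a pole, because a holomorphic differential with real periods vanishes.

Now let $(C_0,\phi)$ lie in a given fiber of~$\pi$, and let $(C_1,\psi)$, $\psi=\psi_1\#\psi_2$, be a sum~\eqref{eq:model} in the same fiber. The isomorphism $\Per_\psi^{-1}\circ\Per_\phi$ is symplectic, hence is induced by an orientation-preserving diffeomorphism \cite[Theorem~6.4]{FM}. As the Teichm\"uller space is path connected, we get a path $C_t$ of complex structures on one surface, on which $\phi$ and $\psi$ have the same class~$\chi$. The unordered pair of zeroes of the corresponding differential $\omega_t$ is continuous in $t\in[0,1]$. So we can select a zero $p_t$ continuously, starting from the pole of~$\phi$; where the two zeroes collide, either continuation will do. The representative $\phi_t\in W_{p_t}$ of $\chi$ is continuous in~$t$, since $W_{p_t}\to H^1(C_t,\C)$ is an injective map of vector bundles. Thus $\phi\sim\phi_1$.

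The hyperelliptic involution $\iota$ of $C_1$ interchanges the zeroes of $\omega_1$ and acts on cohomology by~$-1$. Therefore $\phi_1$ is either $\psi$ or $-\iota^*\psi$, and the latter is the same point of $\cR_2$ as~$-\psi$. The substitution $z\mapsto-z$ shows that $-\psi=(-\psi_1)\#(-\psi_2)$. The differentials $-\psi_j$ and $\psi_j$ have the same period group and polarization, so $-\psi_j\sim\psi_j$ by Step~3 of the proof of Theorem~\ref{main}. By Proposition~\ref{sumleaf}, $-\psi\sim\psi$. In both cases, $\phi\sim\psi$.
\end{proof}

\begin{theorem}[cf.\ {\cite[Theorem~1]{N}}]
For every $g\ge1$ and every free abelian group $L\subset\R$ of rank~$2g$, the map $\pi$ induces a bijection between the leaves of $A_L$ and $\GL(2g,\Z)/\Sp(2g,\Z)$.
\end{theorem}

\begin{proof}
It remains to show that a fiber of $\pi$ is one leaf for $g\ge2$. Fix a polarization. For a symplectic basis $B$, let $\Lambda(B)$ be the leaf of the sum~\eqref{eq:model}; it is well defined by Propositions~\ref{torus} and~\ref{sumleaf}. These two propositions and repeated use of Proposition~\ref{split} show that every leaf in the fiber is $\Lambda(B)$ for some~$B$.

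Suppose that $B$ and $B'$ agree outside two of the pairs $(a_j,b_j)$. In both bases these two pairs span the same polarized subgroup, namely the orthogonal complement of the other pairs. Hence $\Lambda(B)=\Lambda(B')$ by Propositions~\ref{two} and~\ref{sumleaf}. The group $\Sp(2g,\Z)$ is generated by matrices each of which changes at most two pairs of a symplectic basis \cite[\S6.1]{FM}. So all the leaves $\Lambda(B)$ coincide.
\end{proof}

\end{document}
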